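\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem*{mt}{Main Theorem}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\title[Log del Pezzo surfaces as $K3$ quotients]{Log del Pezzo surfaces of arbitrary index as cyclic quotients of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which log del Pezzo surfaces, of any index, are quotients of a $K3$ surface with Du Val singularities by an automorphism of prime order or, more generally, by a totally ramified automorphism of order $n$. The canonical class must be divisible by $n-1$, each singular point must belong to an explicit list, and there is no further obstruction. This extends the correspondences of Alexeev--Nikulin and Ohashi--Taki. The main tool is a smooth divisor theorem for Weil divisors. We also find log del Pezzo surfaces of index three which are not quotients of a $K3$ surface by any finite group.
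\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$, and surfaces other than germs are projective. A \emph{log del Pezzo surface} is a surface $Z$ with log terminal singularities and ample $-K_Z$. Its \emph{index} is the Cartier index of $K_Z$.

Alexeev and Nikulin \cite{AN} proved that if the index is at most two, then $|-2K_Z|$ contains a smooth curve avoiding $\mathrm{Sing}(Z)$. The double cover branched along this curve is a $K3$ surface with Du Val singularities, and their classification rests on this fact. Ohashi and Taki \cite{OT} found a counterpart in index three. They start from an automorphism $\varphi$ of order three of a $K3$ surface $X$ which fixes a curve of genus at least two, and contract $X/\varphi$ onto a log del Pezzo surface. The surfaces of index three so obtained are exactly those with the \emph{multiple smooth divisor property}: $-3K_Z\sim 2C$ for a smooth curve $C$ avoiding $\mathrm{Sing}(Z)$. They also list the singularities and Picard numbers of these surfaces.

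The classification has since been carried much further by the method of Nakayama \cite{N}. Fujita \cite{F} classified the surfaces with $-K_Z\equiv rH$ for a Cartier divisor $H$ and $r>1/2$. These include the surfaces of \cite{OT}, and he showed that the curve $C$ exists whenever $-3K_Z\sim 2H$. Fujita and Yasutake \cite{FY} classified all log del Pezzo surfaces of index three. These papers do not use $K3$ surfaces, and they do not decide which of the remaining surfaces come from one. For index and order five, the relation with $K3$ surfaces is posed as a problem in \cite[Problem 4.6]{T}.

Here we settle this question for all indices and all prime orders. Call an automorphism $\varphi$ of finite order \emph{totally ramified} if every curve fixed by some $\varphi^i\ne\mathrm{id}$ is fixed by $\varphi$. This is automatic for prime order. A \emph{$K3$ quotient of order $n$} is a surface $X_0/\varphi$, where $X_0$ is a $K3$ surface with at most Du Val singularities and $\varphi$ is totally ramified of order $n$. The surfaces of \cite{AN} and \cite{OT} are $K3$ quotients of orders two and three.

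To obtain all $K3$ quotients one has to let the branch curve pass through singular points. Let $A$ be a Weil divisor with $(n-1)A\sim -K_Z$. We call $P\in\mathrm{Sing}(Z)$ \emph{admissible} for $A$ if one of the following holds on the analytic germ at $P$.
\begin{itemize}
\item[(a)] $nA$ is Cartier. (The index of $P$ then divides $n$.)
\item[(b)] $P$ is of type $\frac1m(n,-1)$ with $\gcd(m,n)=1$, and $A\sim-\{y=0\}$, where $y$ is the coordinate of weight $-1$.
\item[(c)] $n$ is odd, $P$ is a Du Val point $D_l$ with $l\ge3$, and $A$ is the class of a disc transversal to the end curve of the long arm of the resolution graph. (For $D_3=A_3$ this means the middle curve. For $D_4$ any arm may be taken.)
\end{itemize}

\begin{mt}
Let $n\ge2$.
\begin{enumerate}
\item Let $\varphi$ be a totally ramified automorphism of order $n$ of a $K3$ surface $X$. Then $X/\varphi$ has a birational morphism onto a log del Pezzo surface if and only if $\varphi$ fixes a curve, of whatever genus. Every such image is a $K3$ quotient of order $n$.
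\item For a log del Pezzo surface $Z$ of any index, the following are equivalent.
\begin{enumerate}
\item[(i)] $Z$ is a $K3$ quotient of order $n$.
\item[(ii)] $-nK_Z\sim(n-1)C$ for a smooth irreducible curve $C$ such that $(Z,C)$ is log canonical.
\item[(iii)] $-K_Z\sim(n-1)A$ for a Weil divisor $A$ for which all singular points of $Z$ are admissible.
\end{enumerate}
\item A log del Pezzo surface is a $K3$ quotient of order two if and only if each of its singular points has index at most two or is of type $\frac1m(2,-1)$ with $m$ odd. The values of $m$ that occur are $3,5,\dots,19$. For order three, the Picard number of $Z$ is determined by the types of its singular points, by the formula of Proposition \ref{picard}.
\item There are log del Pezzo surfaces of index three which are not quotients of a $K3$ surface with Du Val singularities by any finite group.
\end{enumerate}
\end{mt}

The correspondences of \cite{AN} and \cite{OT} are the cases $n=2$ and $n=3$ of (2) in which all points are of type (a). Part (3) gives $K3$ double covers, for instance, of all surfaces in the $29$ families of Corti and Heuberger \cite{CH}, and of all log del Pezzo surfaces with discrepancies greater than $-1/2$.

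The main implication is from (iii) to (ii). The class $nA$ need not be Cartier and can have very small degree, so it is not clear at first that it is even effective. We prove that a nef and big Weil divisor class on a log del Pezzo surface contains a smooth curve as soon as it does so locally (Theorem \ref{smooth}). For Cartier divisors this is due to Alexeev \cite{Al} and Ambro \cite{Am}.

We do not enumerate the combinations of singularities in the enlarged class, and we do not characterize quotients by arbitrary finite groups. Proposition \ref{counter} shows that for arbitrary groups the singularities and the divisibility of $K_Z$ no longer decide the question.

Section \ref{local} treats the local problem, and Section \ref{sdt} proves the smooth divisor theorem. Section \ref{down} contains part (1) and the necessity of (iii). Section \ref{up} constructs the covers and specializes to orders two and three. Section \ref{examples} gives examples, including those needed for (3) and (4).

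\medskip
\noindent\textbf{Notation and Conventions.}
A curve is \emph{fixed} if it is fixed pointwise. We write $\sim$ and $\equiv$ for linear and numerical equivalence, and use the terms klt and lc as in \cite{KM}. The singularity $\frac1m(a,b)$ is $\CC^2/\mu_m$ with weights $a,b$ on the coordinates $x,y$. A chain of smooth rational curves with self-intersections $-b_1,\dots,-b_l$ is written $[b_1,\dots,b_l]$.

The minimal resolution of $Z$ is $\pi\colon M\to Z$, and $\pi^*K_Z=K_M+\Delta$. The coefficients of $\Delta$ lie in $[0,1)$. For a divisor $B$ on $Z$ we write $\pi^*B=B'+F_B$, where $B'$ is the strict transform.

We use the vanishing theorem in the following form \cite[Theorem 5.1]{S}: if $Q$ is a nef and big $\QQ$-divisor on a normal projective surface, then $H^i(K+\lceil Q\rceil)=0$ for $i>0$. No normal crossing condition is needed. By duality, $H^1(\cO(-D))=0$ for every nef and big Weil divisor $D$.

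\section{Admissible singularities}\label{local}

In this section $(Z,P)$ is a singular log terminal analytic germ. We show that admissibility is the exact local condition for a cyclic Du Val cover.

We need the classification of lc pairs with reduced boundary (\cite[Theorem 9.6]{Ka}, \cite[Theorem 4.15]{KM}). Suppose that $B\neq0$ is reduced, that $(Z,B)$ is lc, and that $\pi$ is a log resolution of this pair. Then one of the following holds.
\begin{itemize}
\item[(I)] The exceptional curves form a chain, and $B'$ is one disc meeting an end of it. In this case $(Z,B)\simeq(\CC^2,\{x=0\})/\mu_m$ for a diagonal action which is free outside the origin.
\item[(II)] The exceptional curves form a chain, and $B'$ consists of two discs, one at each end.
\item[(III)] The exceptional curves form a chain with two extra $(-2)$-curves attached to its last curve, and $B'$ is one disc meeting its first curve.
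\end{itemize}
In (II) and (III) the coefficients of $\Delta+F_B$ are $1$ on the chain and $1/2$ on the extra curves.

\begin{prop}\label{adm}
Let $n\ge 2$ and $(n-1)A\sim-K_Z$. The following are equivalent.
\begin{enumerate}
\item There is an effective divisor $B\sim nA$, possibly zero, such that $(Z,\frac{n-1}{n}B)$ is klt.
\item $P$ is admissible for $A$.
\item Either $nA\sim0$, or there is a smooth curve $B\sim nA$ such that $(Z,B)$ is lc and $B'$ meets the exceptional set transversally at one smooth point.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). We first replace $B$ by a \emph{minimal generic curve} of its class, in the sense of \cite{CLMN}. Let $\Sigma$ be the set of exceptional $\QQ$-divisors $F$ such that $\pi^*(nA)-F$ is integral and $F\cdot E\le0$ for every exceptional curve $E$. It contains $F_B$, its members are effective, and it is closed under coefficientwise minima. So it has a least member $F$.

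For each $E$ take $-F\cdot E$ disjoint discs transversal to $E$ at general points, and let $B_0$ be the image of all these discs. Then $F_{B_0}=F$. The integral divisor $\pi^*(nA)-F-B_0'$ has degree zero on every $E$. It is therefore principal, because $P$ is a rational singularity. Hence $B_0\sim nA$.

Put $\Theta=\Delta+\frac{n-1}{n}F$. Since $F\le F_B$, the coefficients of $\Theta$ are less than $1$. The principal divisor $nK_Z+(n-1)B_0$ pulls back to $nK_M+(n-1)B_0'+n\Theta$, so $n\Theta$ is integral. Thus, coefficient by coefficient,
\begin{equation}\label{bound}
\Theta\le\frac{n-1}{n},\qquad F\le1,\qquad \Delta+F=\Theta+\frac1nF\le1 .
\end{equation}
On a curve where $\Delta+F$ has coefficient $1$, the coefficient of $F$ must be $1$, and so that of $\Delta$ is $0$.

If $B_0=0$, then $P$ is of type (a). Otherwise $(Z,B_0)$ is lc by \eqref{bound}, and we go through (I)--(III). Note that $A\sim K_Z+B_0$.

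In case (I), write the weights as $(q,-1)$. The classes of $B_0$ and $K_Z$ have weights $q$ and $1-q$. So $nK_Z+(n-1)B_0\sim0$ means $q\equiv n\pmod m$. Moreover $A\sim K_Z+B_0\sim-\{y=0\}$. This is type (b).

In case (II), all coefficients of $F$ equal $1$. Then $0\in\Sigma$, which contradicts the minimality of $F$.

In case (III), $\Delta$ has a zero coefficient. As $-\Delta$ is $\pi$-nef and the exceptional set is connected, $\Delta=0$. Hence $P$ is a Du Val point $D_l$ with $l\ge3$, and $A\sim B_0$. The coefficients of $F$ show that this class has order two. Since $(n-1)A\sim0$, the number $n$ is odd. This is type (c), and (2) is proved.

Assume (2). For type (b) take $B=\{x=0\}$. It is smooth, the pair is as in (I), and $B\sim nA$ because $xy^n$ is invariant. For type (c) let $B$ be the image of the given disc. Then $B\sim A\sim nA$ and the pair is as in (III). The multiplicity of $B$ is the intersection number of $B'$ with the fundamental cycle, which is $1$. This proves (3).

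Finally, (3) implies (1), since $Z$ is klt and $(Z,B)$ is lc.
\end{proof}

\begin{rem}\label{half}
A point of type (b) has index $m/\gcd(m,n-1)$. For $n=2$ and $m=2l+1$ its graph is $[3,2,\dots,2]$, of length $l$.

These chains and the Du Val points are the only singularities with all discrepancies greater than $-1/2$. Indeed, the coefficients of $\Delta$ do not decrease when a graph or its weights are enlarged. A coefficient $1/2$ already appears for $[4]$, for $[3,2,\dots,2,3]$, for $[2,3,2]$, and for the $D$-shaped graph whose long arm ends in a $(-3)$-curve.
\end{rem}

\section{A smooth divisor theorem for Weil divisors}\label{sdt}

In this section $Z$ is a log del Pezzo surface, so that $M$ is rational. We first work on $M$. The divisor $N=-\pi^*K_Z$ is nef and big. An irreducible curve $\Gamma\subset M$ which is not $\pi$-exceptional satisfies
\begin{equation}\label{pos}
-K_M\cdot\Gamma=N\cdot\Gamma+\Delta\cdot\Gamma>0 .
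\end{equation}
In particular, every negative curve on $M$ is $\pi$-exceptional or a $(-1)$-curve.

\begin{lem}\label{onM}
Let $L$ be a $\pi$-nef divisor on $M$ with $N\cdot L>0$ and $H^1(M,-L)=0$. Then $|L|$ contains a smooth irreducible curve.
\end{lem}

\begin{proof}
\emph{Step 1: $|L|$ is not empty.}
The integer $d=-K_M\cdot L=N\cdot L+\Delta\cdot L$ is positive. We have $\chi(-L)\ge0$ by assumption, and $h^2(L)=h^0(K_M-L)=0$ because $N\cdot(K_M-L)<0$. By Riemann--Roch,
\[
h^0(L)\ge\chi(L)=\chi(-L)+d>0 .
\]
The vanishing of $H^1(-L)$ also gives $h^0(\cO_B)=1$ for every $B\in|L|$.

\emph{Step 2: the case where $L$ is not nef.}
Let $\Gamma$ be an irreducible curve with $L\cdot\Gamma<0$, and write a member of $|L|$ as $B=\Gamma+B_1$. The curve $\Gamma$ is negative and not $\pi$-exceptional, so it is a $(-1)$-curve. Suppose $B_1\ne0$. The ideal of $B_1$ in $B$ is $\cO_\Gamma(-B_1)$, of degree $-L\cdot\Gamma-1\ge0$. A nonzero section of this ideal is a nonconstant section of $\cO_B$, contrary to Step 1. Hence $B=\Gamma$ and we are done. From now on $L$ is nef.

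\emph{Step 3: $|L|$ has no fixed component.}
We use the threshold argument familiar from \cite{Al,Am}. Write $|L|=|L_0|+G$ with fixed part $G$, and suppose $G\neq0$. By \eqref{pos} and Riemann--Roch, a curve of nonnegative self-intersection moves. So all components of $G$ are negative curves, and they are smooth and rational.

Since $-K_Z$ is ample, there is an exceptional $\QQ$-divisor $\Delta_1\ge\Delta$, with coefficients less than $1$, such that $-(K_M+\Delta_1)$ is ample. Let $c\in(0,1]$ be the largest number for which all coefficients of $\Delta_1+cG$ are at most $1$. Let $\Gamma\le G$ be a component on which the coefficient is $1$. The divisor
\[
L-K_M-\Delta_1-cG\equiv-(K_M+\Delta_1)+(1-c)L+cL_0
\]
is ample. Lower slightly the other coefficients of $\Delta_1+cG$ which equal $1$. The result is $\Gamma+\Omega$, where $\lfloor\Omega\rfloor=0$ and $L-\Gamma-K_M-\Omega$ is still ample. Therefore $H^1(L-\Gamma)=0$, and $H^0(M,L)$ maps onto $H^0(\Gamma,L|_\Gamma)\ne0$. This is impossible for a fixed component.

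\emph{Step 4: a general member $B$ is integral.}
Otherwise, by Bertini's theorem, $|L|$ is composed with a pencil. Then $L\sim kL_1$ for a moving irreducible curve $L_1$, with $k\ge2$ and $h^0(L)=k+1$. Since $B$ is connected, $L_1^2\ge1$. Now \eqref{pos} and Riemann--Roch give $h^0(L)\ge1+k(k+1)/2>k+1$, a contradiction.

\emph{Step 5: $B$ is smooth.}
By Bertini's theorem it suffices to consider a base point $x$. Let $\mathfrak m\subset\cO_B$ be its ideal. We have $L|_B=\omega_B\otimes\mathcal N$, where $\mathcal N=\cO_B(-K_M)$ has degree $d$. As $H^1(\cO_M)=0$, all sections of $L|_B$ extend to $M$, so they vanish at $x$. Hence $H^1(\mathfrak m\otimes L|_B)\ne0$. Duality gives a nonzero, and thus injective, homomorphism $\mathfrak m\otimes\mathcal N\to\cO_B$. Its cokernel has length
\[
\chi(\cO_B)-\chi(\mathfrak m\otimes\mathcal N)=1-d\le0,
\]
so it is an isomorphism. Therefore $\mathfrak m$ is invertible and $B$ is smooth at $x$.
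\end{proof}

\begin{thm}\label{smooth}
Let $D$ be a nef and big Weil divisor on a log del Pezzo surface $Z$. Suppose that on the analytic germ at each $P\in\mathrm{Sing}(Z)$ we have $D\sim B_P$, where $B_P$ is zero or a smooth curve. Then $|D|$ contains a smooth irreducible curve $C$. It can be chosen with $C'\cdot E=B_P'\cdot E$ for every $P$ and every exceptional curve $E$ over $P$.
\end{thm}

The local hypothesis is of course necessary as well.

\begin{proof}
Put $L=\pi^*D-\sum_PF_{B_P}$. Near $\pi^{-1}(P)$ this is the sum of $B_P'$ and the principal divisor $\pi^*(D-B_P)$. So $L$ is integral and $\pi$-nef. Also $N\cdot L=-K_Z\cdot D>0$.

Since $B_P$ is smooth or empty, $B_P'\to B_P$ is an isomorphism. Push forward the sequence
\[
0\to\cO_M(-B_P')\to\cO_M\to\cO_{B_P'}\to0
\]
and use $R^1\pi_*\cO_M=0$. We get $\pi_*\cO_M(-B_P')=\cO_Z(-B_P)$ and $R^1\pi_*\cO_M(-B_P')=0$ near $P$. Consequently
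\[
\pi_*\cO_M(-L)=\cO_Z(-D),\qquad R^1\pi_*\cO_M(-L)=0 ,
\]
and $H^1(M,-L)=H^1(Z,\cO_Z(-D))=0$.

Lemma \ref{onM} gives a smooth irreducible $C'\in|L|$. It is not $\pi$-exceptional, since $N\cdot L>0$, and its image $C$ belongs to $|D|$. Finally, $R^1\pi_*\cO_M(-C')=0$ shows that $\cO_Z\to\pi_*\cO_{C'}$ is surjective. Hence $C'\to C$ is an isomorphism.
\end{proof}

\section{From automorphisms to log del Pezzo surfaces}\label{down}

We now prove part (1) of the Main Theorem and the implication from (i) to (iii).

Let a finite group act faithfully on a $K3$ surface $X_0$ with at most Du Val singularities, and let $q\colon X_0\to Y$ be the quotient. If $B_i$ are the branch curves and $m_i$ their ramification indices, then
\begin{equation}\label{hurwitz}
K_{X_0}=q^*(K_Y+D),\qquad D=\sum_i\Bigl(1-\frac1{m_i}\Bigr)B_i .
\end{equation}
For a finite map satisfying such a formula, $X_0$ is klt if and only if $(Y,D)$ is klt \cite[Proposition 5.20]{KM}. Thus $(Y,D)$ is klt and $K_Y+D\equiv0$. For a $K3$ quotient of order $n$ we have $D=\frac{n-1}{n}B$ with $B$ reduced.

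\begin{lem}\label{image}
Let $Y$ be a $K3$ quotient of order $n$ and let $Y\to Z$ be a birational morphism onto a normal surface. Then $Z$ is a $K3$ quotient of order $n$.
\end{lem}

\begin{proof}
Write $Y=X_0/\varphi$, and let $X_1$ be the normalization of $Z$ in $\CC(X_0)$. The birational morphism $X_0\to X_1$ gives $K_{X_1}\sim0$, so it is crepant and $X_1$ has at most Du Val singularities. The automorphism $\varphi$ acts on $X_1$ with quotient $Z$. It remains totally ramified, because every curve on $X_1$ is the birational image of a curve on $X_0$.
\end{proof}

\begin{prop}\label{contract}
Let $\varphi$ be a totally ramified automorphism of order $n$ of a $K3$ surface $X$. Then $Y=X/\varphi$ has a birational morphism onto a log del Pezzo surface if and only if $\varphi$ fixes a curve.
\end{prop}

\begin{proof}
If no curve is fixed, then $K_Y\equiv0$, and the same holds on any birational image of $Y$.

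Suppose that a curve is fixed. Then $K_Y\equiv-\frac{n-1}{n}B$ is not pseudoeffective. The minimal model program for $Y$ ends with a log del Pezzo surface of Picard number one, in which case we are done, or with a fibration in rational curves. In the second case we obtain $h\colon Y\to\PP^1$ whose general fibre $f$ is a smooth rational curve.

Since $K_Y\cdot f=-2$, the curve $f$ meets $B$. Its preimage in $X$ is smooth and contains a fixed point, and $\varphi$ permutes its components transitively. So the preimage is connected, and $X\to\PP^1$ is an elliptic fibration. On a $K3$ surface such a fibration has no multiple fibres. By Kodaira's list, each fibre therefore has a component of multiplicity one. It follows that each fibre of $h$ has a component of multiplicity one.

Keep one such component in every reducible fibre of $h$, and contract the others one at a time. This is possible for the following reason. A component $\Gamma$ of a reducible fibre has $\Gamma^2<0$, so it spans a negative extremal ray for the klt pair $(Y,\frac{n-1}{n}B+\varepsilon\Gamma)$. After its contraction, the image of $(Y,\frac{n-1}{n}B)$ is again klt with numerically trivial log canonical divisor.

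At the end all fibres are irreducible and generically reduced. They are Cartier divisors on a normal surface, hence reduced, and they have arithmetic genus zero. So we have reached a Hirzebruch surface $\FF_e$. It is a del Pezzo surface if $e\le1$, and it contracts onto $\PP(1,1,e)$ otherwise.
\end{proof}

Lemma \ref{image} and Proposition \ref{contract} prove part (1). Unlike the contraction of \cite{OT}, this one involves choices.

\begin{cor}
Let $p$ be a prime. Some log del Pezzo surface is a $K3$ quotient of order $p$ if and only if $p\le13$.
\end{cor}

\begin{proof}
By the classification in \cite{AST}, an automorphism of order $p$ of a $K3$ surface which fixes a curve exists exactly for $p\le13$.
\end{proof}

\begin{prop}\label{nec}
In part (2) of the Main Theorem, (i) implies (iii).
\end{prop}

\begin{proof}
Let $Z=X_0/\varphi$ have branch curve $B$, and let $\omega$ be a nonzero $2$-form on $X_0$. The form $\omega^{\otimes n}$ is invariant. By \eqref{hurwitz} it descends to a rational $n$-canonical form on $Z$ with divisor $-(n-1)B$. Thus $nK_Z+(n-1)B\sim0$. For $A=K_Z+B$ this gives $(n-1)A\sim-K_Z$ and $nA\sim B$. Since $(Z,\frac{n-1}{n}B)$ is klt, Proposition \ref{adm} shows that every singular point is admissible.
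\end{proof}

\section{From log del Pezzo surfaces to $K3$ covers}\label{up}

The following theorem completes part (2).

\begin{thm}\label{cover}
In part (2) of the Main Theorem, (iii) implies (ii), and (ii) implies (i).
\end{thm}

\subsection{The branch curve}\label{branch}
Assume (iii). The divisor $nA$ is ample, and Proposition \ref{adm}(3) provides the germs $B_P$ required in Theorem \ref{smooth}. Let $C\in|nA|$ be the resulting smooth irreducible curve. Then $(n-1)C\sim-nK_Z$.

The intersection numbers $C'\cdot E$ show that $C$ avoids the points of type (a). Over any other singular point, $C'$ meets the exceptional set once and transversally, on the same component as $B_P'$. Hence $\pi$ is a log resolution of $(Z,C)$, with the same discrepancies as for the pairs $(Z,B_P)$. So $(Z,C)$ is lc, and (ii) holds.

\subsection{The cyclic cover}
Assume (ii) and put $A=K_Z+C$. Then $(n-1)A\sim-K_Z$, and $C-nA$ is the divisor of a rational function $u$. Let $q\colon X_0\to Z$ be the normalization of $Z$ in $\CC(Z)(u^{1/n})$. This is a cyclic cover of degree $n$. It is totally ramified along $C$ and has no other branch curve, and
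\[
q_*\cO_{X_0}=\bigoplus_{i=0}^{n-1}\cO_Z(-iA).
\]
The ramification curve $R$ satisfies $R-q^*A=\operatorname{div}(u^{1/n})$. Therefore
\[
K_{X_0}=q^*K_Z+(n-1)R\sim q^*(K_Z+(n-1)A)\sim0 .
\]
The pair $(Z,\frac{n-1}{n}C)$ is klt, so $X_0$ is klt. As $K_{X_0}$ is Cartier, its singularities are Du Val. Finally $H^1(\cO_Z)=0$, and $H^1(\cO_Z(-iA))=0$ for $i>0$ because $A$ is ample. Thus $H^1(\cO_{X_0})=0$, and the minimal resolution of $X_0$ is a $K3$ surface. This proves Theorem \ref{cover}. \qed

\begin{rem}\label{twenty}
At a point of type (b) we may take $C=\{x=0\}$ and $u=xy^n$ locally. Setting $x=s^n$, we see that $X_0$ has a point $\frac1m(1,-1)$, that is, $A_{m-1}$. A negative definite sublattice of the N\'eron--Severi lattice of a projective $K3$ surface has rank at most $19$. Hence $m\le20$.
\end{rem}

\subsection{Orders two and three}

\begin{cor}\label{two}
A log del Pezzo surface is a $K3$ quotient of order two if and only if each singular point has index at most two or is of type $\frac1m(2,-1)$ with $m$ odd.
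\end{cor}

\begin{proof}
For $n=2$ we must take $A=-K_Z$, and type (c) does not occur. At $\frac1m(2,-1)$ the condition on $A$ holds automatically, since $-K_Z\sim\{x=0\}+\{y=0\}\sim-\{y=0\}$.
\end{proof}

\begin{cor}\label{three}
Let $Z$ be a log del Pezzo surface of index three.
\begin{enumerate}
\item $Z$ is a $K3$ quotient of order two if and only if all its points of index three are of type $\frac13(1,1)$.
\item $Z$ is a $K3$ quotient of order three if and only if $-K_Z\sim2A$ for a Weil divisor $A$ such that $3A$ is Cartier outside the Du Val points $A_1$ and the points of type (c).
\end{enumerate}
\end{cor}

\begin{proof}
By Remark \ref{half}, a point of type (b) whose index divides three has $m=3$ if $n=2$, and $m=2$ if $n=3$.
\end{proof}

Now let $(Z,A)$ satisfy (iii) with $n=3$, with no condition on the index. For $P\in\mathrm{Sing}(Z)$ let $l_P$ be the number of exceptional curves over $P$, and define $j_P$ as follows.
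\begin{center}
\begin{tabular}{ll}\toprule
type of $P$ & $j_P$\\ \midrule
(a) & the number of curves of $\pi^{-1}(P)$ with discrepancy $-1/3$\\
(b), $m\equiv1 \pmod 3$ & $0$\\
(b), $m\equiv2 \pmod 3$ & $1$\\
(c) & $2$\\ \bottomrule
\end{tabular}
\end{center}

\begin{prop}\label{picard}
Let $s$ be the number of points $\frac13(1,1)$ on $Z$, and $t$ the number of other points of index three. The Picard number of $Z$ and the genus of the curve $C$ of Section \ref{branch} are
\[
\rho(Z)=2+s+\sum_P(2j_P-l_P),\qquad g(C)=4+t-\sum_Pj_P .
\]
\end{prop}

\begin{proof}
Write $\pi^*(K_Z+\frac23C)=K_M+\Theta+\frac23C'$. The \emph{coefficient} of a divisor over $Z$ will mean minus its discrepancy for $(Z,\frac23C)$. We first describe $\Theta$.

Over a point of type (a) we have $\Theta=\Delta$. For a point of index three other than $\frac13(1,1)$, the curves of coefficient $\frac23$ form a nonempty chain, and all other curves are leaves of coefficient $\frac13$ \cite[Section 2]{OT}.

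A point of type (b) has the graph $[4,2,\dots,2]$ if $m=3l_P+1$. It has the graph $[2,3,2,\dots,2]$ if $m=3l_P-1$, or just $[2]$ if $m=2$. The curve $C'$ meets the last curve. All coefficients are $\frac23$, except for a coefficient $\frac13$ on the first curve when $m=3l_P-1$. For type (c), the coefficients are $\frac23$ on the chain and $\frac13$ on the two extra curves of (III).

Let $a_i$ be the number of $\pi$-exceptional curves of coefficient $i/3$, so that $a_1=\sum j_P$. By the description above, $\Theta+\frac23C'$ has $a_2-t$ nodes with coefficients $(\frac23,\frac23)$, it has $a_1-s$ nodes with coefficients $(\frac13,\frac23)$, and it has no others. We blow these up as in the right resolution of \cite[Section 5]{OT}. A node of the first kind gives three divisors, with coefficients $0,\frac13,0$. A node of the second kind gives one divisor, with coefficient $0$. The components of the boundary are now disjoint, so all further exceptional divisors have negative coefficient.

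Let $X$ be the minimal resolution of $X_0$, and put $Y=X/\varphi$. The fixed locus on $X$ consists of a copy of $C$, of $k$ exceptional rational curves, and of $\nu$ isolated points. The singularities of $Y$ are $\nu$ points $\frac13(1,1)$, and its branch curve is smooth and avoids them. So the only divisors exceptional over $Y$ with nonnegative coefficient are $\nu$ curves of coefficient $\frac13$. The curves on $Y$ itself have coefficient $0$ or $\frac23$. Comparing the two counts, we get
\[
k=a_2,\qquad\nu=a_1+a_2-t,
\]
\[
\rho(Y)-\rho(Z)=a_0+a_2+2(a_2-t)+(a_1-s).
\]
The Lefschetz formulas give $\nu=4-g(C)+k$ and $\rho(Y)=2\nu+2$ \cite[Theorem 2.4]{AST}. Substituting, and using $a_0+a_1+a_2=\sum l_P$, we obtain both formulas.
\end{proof}

\section{Examples}\label{examples}

We begin with $K3$ quotients which lie outside the earlier correspondences, and then show the limits of the criterion.

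\begin{ex}
The planes $\PP(1,1,3)$, $\PP(2,3,5)$ and $\PP(1,4,15)$ have index three and lack the multiple smooth divisor property \cite[Section 6]{OT}. By Corollary \ref{three} the first two are $K3$ quotients of order two, and the last two are $K3$ quotients of order three.

Indeed, on $\PP(2,3,5)$ take $A=\cO(5)$. Then $3A$ is Cartier outside the point $A_1$. On $\PP(1,4,15)$ take $A=\cO(10)$. Then $3A$ is Cartier at $\frac1{15}(1,4)$, and the point $A_3$ is of type (c). The singularity $\frac1{15}(1,4)$ does not occur in the Main Theorem of \cite{OT}.
\end{ex}

\begin{ex}
On $\PP(3,4,5)$ take $n=13$ and $A=\cO(1)$. The monomials $x^3y$, $y^2z$ and $z^2x$ show that at each vertex $13A$ is the class of a coordinate axis. By Proposition \ref{adm} all three points are admissible. So $\PP(3,4,5)$ is a $K3$ quotient of order $13$.
\end{ex}

\begin{ex}\label{allm}
For $1\le l\le9$ take a rational elliptic surface with a section and a fibre of type $I_l$. Blow up a node of this fibre lying on the component met by the section, and call the new curve $E$. Then contract the section. The strict transform of the fibre becomes a chain $T=[3,2,\dots,2]$ of length $l$, and we have $-K\sim T+E$ and $K^2=0$.

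After contracting $T$, the image of $E$ is an irreducible anticanonical curve of square $l/(2l+1)>0$ through the singular point. The curves disjoint from it are $(-2)$-curves in the smooth locus. Contracting them gives a log del Pezzo surface whose only non-Du Val point is $\frac1{2l+1}(2,-1)$. Together with Corollary \ref{two}, Remark \ref{twenty} and Proposition \ref{picard}, this proves part (3) of the Main Theorem.
\end{ex}

\begin{ex}
Part (2) fails if $-K_Z$ is only nef and big. Let $Z_0$ be the Gorenstein del Pezzo surface of degree two with a point $E_7$. If $2A_0\sim-K_{Z_0}$, then $(3A_0)^2=9/2$, so $3A_0$ is not Cartier. Hence $Z_0$ is not a $K3$ quotient of order three.

On the minimal resolution of $Z_0$, with $\ell$ the $(-1)$-curve and with Bourbaki's numbering,
\[
-K\sim2\ell+2E_1+3E_2+4E_3+6E_4+5E_5+4E_6+3E_7 .
\]
Contract the disjoint curves $E_2,E_5,E_7$. The resulting surface satisfies (iii) for $n=3$, with three points of type (b). It maps onto $Z_0$, so by Lemma \ref{image} it is not a $K3$ quotient of order three.
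\end{ex}

It remains to prove part (4). Let $\sigma$ be the negative section of $\FF_6$ and $f$ a fibre. For $2\le k\le7$, blow up points $p_1,\dots,p_k\notin\sigma$ on distinct fibres, with exceptional curves $E_i$. Contract $\sigma$ and call the result $Z_k$.

\begin{prop}\label{counter}
The surface $Z_k$ is a log del Pezzo surface of index three. Its only singularity is $\frac16(1,1)$, and its canonical class is not divisible by any integer greater than one. It is the quotient of a $K3$ surface with at most Du Val singularities by a finite group if and only if $k=2$.
\end{prop}

\begin{proof}
By interpolation, the points $p_i$ lie on an irreducible section $S\sim\sigma+6f$. Let $H$ be its total transform. The pullback of $-K_{Z_k}$ is
\[
\tfrac43H-\sum E_i=\tfrac13H+\Bigl(H-\sum E_i\Bigr).
\]
It has degree $8-k$ on the strict transform of $S$, degree $1$ on each $E_i$, and positive degree on every other curve except $\sigma$. Its square is $32/3-k>0$. So $-K_{Z_k}$ is ample. The class $K_{Z_k}$ is indivisible because it has degree $-1$ on $E_1$, which lies in the smooth locus.

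Suppose that $Z_k$ is a quotient, and let $D$ be the boundary in \eqref{hurwitz}. Its nonzero coefficients have the form $1-1/m\ge1/2$. We have $K_M+e\sigma+D'\equiv0$ for some $e<1$. Let $D_0$ be the image of $D'$ on $\FF_6$. Intersecting with $\sigma$ and $f$ gives
\[
D_0\cdot\sigma=6e-4\ge0,\qquad D_0\cdot f=2-e\in(1,4/3].
\]
So the support of $D_0$ meets a general fibre in exactly two points. Their coefficients $c_1,c_2$ satisfy $1<c_1+c_2\le4/3$. This forces $c_1+c_2\ge\frac12+\frac23$, and hence
\[
D_0\cdot\sigma=8-6(c_1+c_2)\le1 .
\]

The coefficient of $E_i$ in $D'$ is $\operatorname{mult}_{p_i}D_0-1$. Thus $\operatorname{mult}_{p_i}D_0$ equals $1$ or is at least $3/2$. The horizontal part of $D_0$ has multiplicity $0$, $c_1$, $c_2$ or $c_1+c_2$ at $p_i$, and none of these values is allowed. Therefore the fibre through each $p_i$ is a component of $D_0$. This gives $k/2\le D_0\cdot\sigma\le1$, so $k=2$.

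Conversely, let $k=2$. Choose affine coordinates $t$ on the base and $w$ on the fibres such that $\sigma=\{w=\infty\}$, $S=\{w=0\}$, and $p_1,p_2$ lie on the fibres $f_0,f_\infty$ over $t=0,\infty$. Let $h(t)$ be a general polynomial of degree six, and put $S_1=\{w=h(t)\}$. Let $X_0$ be the normalization of $Z_2$ in the cyclic extension of degree six given by
\[
y^2=tw,\qquad x^3=w-h(t).
\]
Along $E_1,E_2$ the function $tw$ has orders $2,-6$, and $w-h$ has orders $0,-6$. So these curves are not branch curves. The ramification index is $2$ along $S,f_0,f_\infty$ and $3$ along $S_1$. On $\FF_6$ the divisor
\[
\tfrac12(S+f_0+f_\infty)+\tfrac23S_1+\tfrac56\sigma\equiv-K_{\FF_6}
\]
has normal crossing support and multiplicity $1$ at $p_1$ and $p_2$. Hence $X_0$ is klt and $K_{X_0}\equiv0$.

The surface $X_0$ is birational to the elliptic $K3$ surface $\eta^2=\xi^3+t^3h(t)$, through $\xi=tx$ and $\eta=ty$. Thus $K_{X_0}$ is effective, and so $K_{X_0}\sim0$. It follows that $X_0$ is a $K3$ surface with Du Val singularities, and $Z_2=X_0/\mu_6$.
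\end{proof}

\end{document}
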